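\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,enumerate,colonequals}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\kbar}{{\overline{k}}}
\newcommand{\Ltilde}{{\widetilde{L}}}
\newcommand{\Stilde}{{\widetilde{S}}}
\DeclareMathOperator{\Char}{char}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Gonality of dynatomic curves \\ via reduction modulo one prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d \ge 2$, and let $k$ be a field containing $d$ distinct $d$th roots
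of unity.
Doyle and Poonen proved that the dynatomic curves of $z^d+c$ over $k$
are geometrically irreducible and that their gonalities tend to infinity,
and they deduced strong uniform boundedness of preperiodic points
over function fields.
We give a short proof of these results that treats all characteristics
together and yields an explicit bound.
It uses no irreducibility, genus, monodromy, or transversality theorem,
and it does not use the Castelnuovo--Severi inequality.
\end{abstract}

\maketitle

\section{Introduction}\label{S:introduction}

\subsection{Dynatomic curves}

Throughout, $d \ge 2$ is an integer, $k$ is a field with $\Char k \nmid d$,
and $f(z) \colonequals z^d+c$.
Write $f^n$ for the $n$-fold iterate of $f$, with $f^0(z)=z$.
For $n > m \ge 0$, the polynomial $f^n(z)-f^m(z)$ is monic
of degree $d^n$ in $z$.
When $c$ is an element of a field, the zeros of these polynomials
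are the \defi{preperiodic points} of $f$.
When $c$ is an indeterminate, their irreducible factors in $k[z,c]$
cut out integral curves in $\Aff^2_k$,
the \defi{dynatomic curves} over $k$.
These are counted as subschemes of the plane, not up to isomorphism.

\subsection{Gonality}

Let $X$ be an integral curve over $k$.
A function $u \in k(X)$ that is transcendental over $k$
has \defi{degree} $\deg u \colonequals [k(X):k(u)]$,
and the smallest such degree is the \defi{gonality} $\gamma(X)$.
Write $\mu_d$ for the group of $d$th roots of unity
in an algebraic closure of the ground field.

Our purpose is to give a simpler proof of the following theorem
of Doyle and Poonen \cite[Theorem~1.1]{DP}.

\begin{theorem}\label{T:gonality}
Assume that $\mu_d \subset k$.
\begin{enumerate}[\upshape (a)]
\item All dynatomic curves over $k$ are geometrically irreducible.
\item For each $D \ge 1$, only finitely many of them have gonality at most $D$.
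Equivalently, the gonality tends to $\infty$ along every enumeration
of these curves.
\end{enumerate}
\end{theorem}

\begin{remark}
The proof in \cite{DP} consists of two separate arguments.
The one for characteristic~$0$ rests on irreducibility and monodromy theorems
of Bousch, Lau--Schleicher, Morton, and Gao,
a genus estimate of Morton,
transversality results of Epstein and Hutz--Towsley,
and two applications of the Castelnuovo--Severi inequality.
The one for characteristic~$p$ shows that the degrees of the curves
over the $c$-line grow,
counts their points over a finite field,
and invokes \cite[Theorem~2.5]{Poonen} to enlarge the ground field.
Doyle and Faber \cite{DF} extended the second argument to other families
in characteristic~$p$.
Over $\C$, Ji and Xie \cite{JX} have proved gonality growth
for every non-isotrivial one-parameter family of rational maps,
by means of arithmetic equidistribution and bifurcation theory.
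\end{remark}

\begin{remark}
As an intermediate step in characteristic~$0$,
\cite[Theorem~1.4]{DP} bounds the gonality of the quotient curves $X_0(n)$
that parametrize cycles.
We neither need nor reprove that bound.
\end{remark}

\subsection{Uniform boundedness of preperiodic points}

In \cite{DP}, uniform boundedness is derived from Theorem~\ref{T:gonality}.
We reverse the order, and obtain Theorem~\ref{T:gonality}
from an explicit bound on the number of preperiodic points.

If $\Char k>0$, let $p=\Char k$;
otherwise let $p$ be any prime not dividing $d$.
Define $q$ by $\F_q = \F_p(\mu_d)$.

\begin{theorem}\label{T:bound}
Let $L$ be an extension of degree at most $D$
of a rational function field $k(u)$,
and let $c \in L$ be transcendental over $k$.
Then $z^d+c$ has at most $q^{(q+1)D+1}$ preperiodic points in $L$.
\end{theorem}

For example, if $d=2$ and $\Char k=0$, we may take the bound to be $3^{4D+1}$.
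Theorem~\ref{T:bound} also gives the other main result of Doyle and Poonen
\cite[Theorem~1.7]{DP}, which is the function field version,
for the family $z^d+c$, of the conjecture of Morton and Silverman \cite{MS}:

\begin{corollary}\label{C:uniform boundedness}
Let $K$ be a function field in one variable over $k$, and let $D \ge 1$.
As $L$ ranges over the extensions of $K$ of degree at most $D$,
and $c$ ranges over the elements of $L$ transcendental over $k$,
the number of preperiodic points of $z^d+c$ in $L$
is bounded in terms of $d$, $K$, and $D$.
For finite $k$, one may let $c$ range over all of $L$.
\end{corollary}

To prove Theorem~\ref{T:bound}, we reduce a finite set of preperiodic points
modulo $p$, keeping $c$ transcendental.
The points stay distinct,
and they become functions on a curve $X$ over $\F_q$
whose poles are all simple and $\F_q$-rational (Section~\ref{S:infinity}).
There are at most $q^{\#X(\F_q)+1}$ such functions.
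But $\#X(\F_q)$ is at most $q+1$ times the \emph{geometric} gonality of $X$
(Section~\ref{S:characteristic p}),
and the latter is at most $D$ because reduction does not increase gonality
(Section~\ref{S:reduction}).
Section~\ref{S:uniform boundedness} assembles these steps.

\begin{remark}
Bounding gonality by counting points over a finite field
is Ogg's method \cite{Ogg}.
It was applied to dynatomic curves in \cite[Section~4]{DKOPRW}
and \cite[Section~4]{DP},
and our use of the points above $c=\infty$ is taken from there.
Reduction modulo $p$ is also proposed in \cite[Section~4]{DKOPRW},
subject to finding, for each period,
a small prime of geometrically irreducible reduction.
Two observations account for the shorter proof given here.
First, irreducibility of the reduction is unnecessary:
separability suffices, and it holds at every prime not dividing $d$.
Second, Ogg's inequality remains true for geometric gonality,
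so no theorem on change of ground field is required.
\end{remark}

\section{Preperiodic points near \texorpdfstring{$c=\infty$}{c = infinity}}
\label{S:infinity}

In this section, $c$ is an indeterminate and $\mu_d \subset k$.
Embed $k(c)$ in $k((t))$ by setting $c=-t^{-d}$,
so that $k((t))$ is a finite extension of the completion $k((c^{-1}))$.
The two lemmas below are essentially known;
cf.\ \cite[Lemma~1]{Morton} and \cite[Section~4]{DP}.
We derive them from Hensel's lemma.

\begin{lemma}\label{L:Hensel}
For $n>m \ge 0$, the polynomial $f^n(z)-f^m(z)$ has $d^n$ distinct zeros
in $k((t))$, each of $t$-adic valuation $-1$.
\end{lemma}

\begin{proof}
Consider the equations
\[
	w_i^d - 1 = t^{d-1} w_{i+1} \qquad (0 \le i < n)
\]
in the unknowns $w_0,\ldots,w_{n-1}$, where $w_n$ stands for $w_m$.
Modulo $t$, their solution set is $\mu_d^n$,
and at each solution the Jacobian matrix is diagonal
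with nonzero entries $d w_i^{d-1}$.
By Hensel's lemma, these $d^n$ solutions lift to $k[[t]]$.
The equations say that $f(w_i/t)=w_{i+1}/t$.
Hence each lift is determined by its coordinate $w_0$, which is a unit,
and $w_0/t$ is a zero of $f^n(z)-f^m(z)$.
\end{proof}

\begin{lemma}\label{L:poles}
Let $S$ be a set of zeros of $f^n(z)-f^m(z)$ in an extension of $k(c)$,
and let $X$ be the normal projective curve over $k$
with function field $F \colonequals k(c,S)$.
\begin{enumerate}[\upshape (a)]
\item The curve $X$ is geometrically integral.
\item Every pole of every $s \in S$ is simple and is a $k$-point of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
\hfill
\begin{enumerate}[\upshape (a)]
\item
By Lemma~\ref{L:Hensel}, $F$ embeds in $k((t))$ over $k(c)$.
So for every finite extension $k'$ of $k$,
the ring $F \otimes_k k'$ embeds in $k'((t))$ and is a domain.
\item
Since $s$ is integral over $k[c]$, a pole $P$ of $s$ lies above $c=\infty$.
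Thus $P$ is induced by a $k(c)$-embedding of $F$
into an algebraic closure of $k((c^{-1}))$,
which we may take to contain $k((t))$.
By Lemma~\ref{L:Hensel}, the image of $F$ lies in $k((t))$,
and the image of $s$ has valuation $-1$.
Therefore $P$ has residue field $k$, and the pole is simple.
\qedhere
\end{enumerate}
\end{proof}

\section{Gonality in characteristic \texorpdfstring{$p$}{p}}
\label{S:characteristic p}

Let $\kappa$ be an algebraically closed field containing $\F_q$.
With $\gamma(X)$ in place of $\gamma(X_\kappa)$,
the next lemma is the usual form of Ogg's inequality.
We do not have a reference for the stronger form, though it may well be known.
The idea of using Frobenius to build a function vanishing at all rational points
is familiar from Stepanov's method \cite{Bombieri}.

\begin{lemma}\label{L:Frobenius}
If $X$ is a smooth projective geometrically integral curve over $\F_q$, then
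\[
	\#X(\F_q) \le (q+1)\, \gamma(X_\kappa).
\]
\end{lemma}

\begin{proof}
Choose $u \in \kappa(X)$ of degree $\gamma \colonequals \gamma(X_\kappa)$.
After composing $u$ with an automorphism of $\PP^1_\kappa$,
we may assume that it has no pole in the finite set $X(\F_q)$.
Let $\sigma$ be the automorphism of $\kappa(X)$
that fixes $\F_q(X)$ pointwise and acts on $\kappa$ by $a \mapsto a^q$.
It carries $\kappa(u)$ onto $\kappa(\sigma u)$, so $\deg \sigma u = \gamma$.
Since $\deg u^q = q\gamma$, the function $u^q - \sigma u$ is nonzero.
It has at most $(q+1)\gamma$ poles, counted with multiplicity,
and hence at most $(q+1)\gamma$ zeros.

Now let $P \in X(\F_q)$.
Then $\sigma$ preserves the maximal ideal at $P$.
Applying it to $u-u(P)$ gives $(\sigma u)(P)=u(P)^q$,
so $P$ is one of those zeros.
\end{proof}

\begin{proposition}\label{P:finite field}
Let $S$ and $X$ be as in Lemma~\ref{L:poles}, with ground field $\F_q$.
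Then
\[
	\#S \le q^{(q+1)\gamma(X_\kappa)+1}.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{L:poles}, $S$ lies in the $\F_q$-vector space
of functions on $X$ having at most simple poles at the points of $X(\F_q)$
and no other poles.
Such a function is determined up to an additive constant by its polar parts,
so this space has dimension at most $\#X(\F_q)+1$.
Now use Lemma~\ref{L:Frobenius}.
\end{proof}

\section{Gonality under reduction}
\label{S:reduction}

Valuations may be trivial or of any rank, and a tilde denotes reduction.
We use the following textbook facts; see \cite[Chapters 2 and~3]{EP}.
\begin{enumerate}[\upshape (V1)]
\item
A valuation extends to every field extension.
In a finite extension, the residue degree and the index of the value groups
are each at most the degree.
\item
An algebraically closed valued field has algebraically closed residue field
and divisible value group.
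\item
A valuation on $k$ with residue field $\kappa$
has exactly one extension to a rational function field $k(x)$
for which $x$ has valuation $0$ and $\tilde{x}$ is transcendental over $\kappa$.
This \defi{Gauss extension} has residue field $\kappa(\tilde{x})$
and the same value group as $k$.
\end{enumerate}

The next lemma is a form of the well-known principle
that gonality cannot increase under specialization,
which goes back to Deuring's reduction theory \cite{Deuring}.
The first half of the proof is an easy case
of the ruled residue theorem \cite{Ohm},
and the second half is the standard norm argument;
cf.\ \cite[Proposition~A.1(vii)]{Poonen}.

\begin{lemma}\label{L:reduction}
Suppose that $k$ is algebraically closed and that $[L:k(u)] \le D$.
Let $v$ be a valuation on $L$ with $v(L^\times)=v(k^\times)$,
and let $\kappa \subseteq \Ltilde$ be the residue fields of $k$ and $L$.
If $Y$ is an integral curve over $\kappa$
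with $\kappa(Y) \subseteq \Ltilde$, then $\gamma(Y) \le D$.
\end{lemma}

\begin{proof}
For each $a \in k$, multiply $u-a$ by an element of $k^\times$
to obtain an element $u_a$ of valuation $0$.
Every element of $k(u)$ of valuation $0$ is a finite product
$b \prod u_a^{e_a}$ with integer exponents, where $b \in k$ and $v(b)=0$.
Hence the $\tilde{u}_a$ generate the residue field of $k(u)$ over $\kappa$.
That field is not $\kappa$,
because $\Ltilde$ is finite over it and contains $\kappa(Y)$.
So some $w \colonequals \tilde{u}_a$ lies outside $\kappa$,
and is transcendental over $\kappa$ by (V2).
By (V3), the residue field of $k(u)=k(u_a)$ is $\kappa(w)$.
By (V1), $[\Ltilde:\kappa(w)] \le D$.

In particular, $\Ltilde$ is a function field in one variable over $\kappa$,
so it is finite over $\kappa(Y)$.
Let $\chi(T)$ be the characteristic polynomial of $w$
for the extension $\Ltilde/\kappa(Y)$.
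Since $\chi(w)=0$, we have $\chi \notin \kappa[T]$,
so by interpolation $\chi(\alpha) \notin \kappa$ for some $\alpha \in \kappa$.
The function $\chi(\alpha) \in \kappa(Y)$ is the norm of $\alpha-w$,
so on the smooth projective models
its divisor is the pushforward of the divisor of $\alpha-w$.
Thus $\deg \chi(\alpha) \le \deg w \le D$.
\end{proof}

\section{Strong uniform boundedness and growth of gonality}
\label{S:uniform boundedness}

\begin{proof}[Proof of Theorem~\ref{T:bound}]
Replacing $k$ by an algebraic closure $\kbar$ and $L$ by a compositum $L\kbar$,
we may assume that $k$ is algebraically closed.
Any finite set of preperiodic points consists of zeros
of a single polynomial $f^n(z)-f^m(z)$:
take $m$ large and $n-m$ divisible by the lengths of the cycles reached.
So it suffices to bound the size of the set $S$ of zeros in $L$
of one such polynomial.

Give $k$ a valuation whose residue field $\kappa$ has characteristic~$p$:
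the trivial valuation if $\Char k=p$,
and an extension of the $p$-adic valuation of $\Q$ if $\Char k=0$.
By (V2), $\kappa$ is algebraically closed, so it contains $\F_q$.
Take the Gauss extension to $k(c)$, and extend it to a valuation $v$ on $L$.
Then $\tilde{c}$ is transcendental over $\kappa$.
The divisible group $v(k^\times)$ has finite index
in the torsion-free group $v(L^\times)$, so the two are equal.

The polynomial $f^n(z)-f^m(z)$ is monic with coefficients
in the valuation ring of $L$, so $S$ lies in that ring.
Its reduction is the corresponding polynomial for $z^d+\tilde{c}$,
which is separable by Lemma~\ref{L:Hensel} applied over $\F_q$.
Hence reduction maps $S$ bijectively onto a set $\Stilde \subset \Ltilde$
of zeros of the reduced polynomial.

Let $X$ be the smooth projective curve over $\F_q$
with function field $F \colonequals \F_q(\tilde{c},\Stilde)$.
It is geometrically integral by Lemma~\ref{L:poles}(a),
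so $F \otimes_{\F_q(\tilde{c})} \kappa(\tilde{c})$ is a field,
namely the function field of $X_\kappa$.
Multiplication embeds this field in $\Ltilde$.
Lemma~\ref{L:reduction} now gives $\gamma(X_\kappa) \le D$,
and Proposition~\ref{P:finite field} gives
\[
	\#S = \#\Stilde \le q^{(q+1)D+1}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:gonality}]
Let $X$ be a dynatomic curve, and let $x \in k(X)$ be the image of $z$.
Then $k(X)=k(c,x)$, and $x$ is preperiodic.
The equation of $X$ may be taken monic in $z$,
so $c \in k(X)$ is transcendental over $k$.
\begin{enumerate}[\upshape (a)]
\item
Apply Lemma~\ref{L:poles}(a) to $S=\{x\}$.
\item
Let $n$ be the size of the orbit $\{x,f(x),f^2(x),\ldots\} \subset k(X)$.
Then $f^n(x)=f^m(x)$ for some $m<n$,
so the equation of $X$ divides $f^n(z)-f^m(z)$.
If $\gamma(X) \le D$, then $n \le q^{(q+1)D+1}$
by Theorem~\ref{T:bound} for $L=k(X)$.
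This leaves finitely many pairs $(m,n)$, and hence finitely many $X$.
\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:uniform boundedness}]
Fix $u \in K$ transcendental over $k$, and let $e=[K:k(u)]$.
Then $[L:k(u)] \le eD$,
so Theorem~\ref{T:bound} covers every $c$ transcendental over $k$.
Suppose instead that $k$ is finite and that $c$ is algebraic over $k$.
Then the preperiodic points in $L$ lie in the algebraic closure $\ell$
of $k$ in $L$.
Since $[\ell:k]=[\ell(u):k(u)] \le eD$, there are at most $(\#k)^{eD}$ of them.
\end{proof}

\end{document}
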